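\documentclass{amsart}
\usepackage{amssymb}

\title{A matrix proof of the double shuffle relation for associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\UF}{U\mathfrak F_2}
\newcommand{\UY}{U\mathfrak F_Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

\begin{abstract}
A short algebraic proof is given of Furusho's theorem that every group-like
solution of the pentagon equation satisfies the generalized double shuffle
relation. Five explicit $3\times3$ matrices are substituted into the pentagon
equation, and both sides are applied to one vector. A direct proof of the gamma
factorization formula is also included.
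\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to obtain the generalized double shuffle relation
from Drinfel'd's pentagon equation by a calculation with $3\times 3$ matrices.
The only outside fact needed is that a group-like series is the exponential of a
Lie series.

Both relations come from the multiple zeta values
$$
\zeta(k_1,\dots,k_m)=\sum_{0<n_1<\cdots<n_m}n_1^{-k_1}\cdots n_m^{-k_m}
\qquad(k_m>1),
$$
which occur as coefficients of the Drinfel'd associator
$\varPhi_{KZ}(X_0,X_1)$. This series satisfies the pentagon equation
\eqref{pentagon} for geometric reasons \cite{Dr}. It satisfies the generalized
double shuffle relation \eqref{double shuffle} because a product of two nested
sums can be expanded into nested sums \cite{IKZ,R}. Furusho showed that the
second property is a formal consequence of the first.

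\begin{thm}[Furusho \cite{F11}]\label{main}
Let $k$ be a field of characteristic $0$. Every group-like series
$\varphi\in k\langle\langle X_0,X_1\rangle\rangle$ which solves the pentagon
equation \eqref{pentagon} satisfies the generalized double shuffle relation
\eqref{double shuffle}.
\end{thm}

Several proofs are known. The one in \cite{F11} passes to the 5-cycle form of the
pentagon equation \cite{F10}, transfers an identity between two-variable multiple
polylogarithms to the bar construction of $\mathcal M_{0,5}$, and handles
divergent indices by a separate induction. A second goes through the confluence
relations of Hirose and Sato, by combining \cite{HS} with \cite{F22}. Two others
develop the convolution method of Deligne and Terasoma \cite{DT,T}. Enriquez and
Furusho \cite{EF1,EF2} construct a Betti counterpart of the coproduct $\Delta_*$
and compare the two coproducts through braid groups. Markarian \cite{M1} uses
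vanishing cycles of perverse sheaves, and obtains moreover an equivalence with a
homological pentagon equation.

The proof below needs no polylogarithms, bar construction, braid groups or
sheaves. It uses \eqref{pentagon} as it stands, without the hexagon, 2-cycle or
5-cycle relations, and it treats convergent and divergent indices together. We
let the generators $t_{ij}$ act on triples of elements of
$k\langle\langle Y_1,Y_2,\dots\rangle\rangle^{\hot2}$ and apply the two sides of
\eqref{pentagon} to one triple. Equating first entries gives
\begin{equation}\label{beta}
B_\varphi(-Y_1\otimes1,\,-1\otimes Y_1)\cdot\Delta_*(\pi_Y(\varphi))
=\pi_Y(\varphi)\hot\pi_Y(\varphi),
\end{equation}
where $B_\varphi$ is the meta-abelian quotient of $\varphi$ (see
\S\ref{relations} for the notation). Coassociativity of $\Delta_*$ then splits
$B_\varphi$ into gamma factors, and \eqref{beta} becomes
\eqref{double shuffle}.

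The closest earlier work is \cite{EF1}. The idea that $\Delta_*$ can be read off
from an action of a braid Lie algebra by $3\times3$ matrices over a tensor square
is found there, and goes back to \cite{DT}. Writing the double shuffle relation
with a beta factor, as in \eqref{beta}, is also known (see \cite{T,M2}). The
contribution of this paper is a choice of matrices and of a vector for which the
braid relations and all five factors of the pentagon can be computed by
inspection. This calculation replaces the whole comparison of Betti and de Rham
structures.

Theorem \ref{main} has the following consequence, drawn in \cite{F11}. For
$\mu\in k$, Drinfel'd's set $M_\mu$ consists of the group-like solutions of
\eqref{pentagon} and of the two hexagon equations with parameter $\mu$ \cite{Dr}.
Such a series begins with $1+\frac{\mu^2}{24}[X_0,X_1]$. Racinet's set $DMR_\mu$
consists of all group-like solutions of \eqref{double shuffle} which begin in this
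way \cite{R}. The group laws of $GRT_1=M_0$ and $DMR_0$, and their actions on
$M_\mu$ and $DMR_\mu$, are given by one and the same formula.

\begin{cor}[\cite{F11}]
$GRT_1$ is a subgroup of $DMR_0$, and for $\mu\in k^\times$ there is a compatible
inclusion of torsors $M_\mu\subset DMR_\mu$.
\end{cor}

For solutions of the pentagon equation, the factorization of $B_\varphi$ is a
by-product of our proof. The second theorem of \cite{F11} obtains it from
\eqref{double shuffle} alone.

\begin{thm}[\cite{F11}]\label{gamma theorem}
If a group-like series $\varphi$ has no linear term and satisfies
\eqref{double shuffle}, then
\begin{equation}\label{factorization}
B_\varphi(x_0,x_1)
=\frac{\Gamma_\varphi(x_0)\Gamma_\varphi(x_1)}{\Gamma_\varphi(x_0+x_1)}
\end{equation}
for the series $\Gamma_\varphi$ defined in \eqref{Gamma}. No other element of
$1+s^2k[[s]]$ has this property.
\end{thm}

The proof in \cite{F11} relies on Racinet's torsor theorem and on
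$\varPhi_{KZ}$; see also \cite{L}. For completeness we give a direct argument, in
the spirit of the generating series identities of \cite{IKZ}. It is not used for
theorem \ref{main}.

Notation is fixed in \S\ref{relations}, and the matrices are introduced in
\S\ref{matrices}. Theorem \ref{main} is proved in \S\ref{proof of main} with the
help of two lemmas, whose proofs occupy \S\ref{auxiliary}. Finally
\S\ref{proof of gamma} treats theorem \ref{gamma theorem}.

\section{Pentagon equation and generalized double shuffle relation}
\label{relations}

We keep the conventions of \cite{F11}. All algebras and tensor products are
completed with respect to the degree, and all maps are continuous.

Put $\UF=k\langle\langle X_0,X_1\rangle\rangle$, and write $c_W(\varphi)$ for the
coefficient of a word $W$ in $\varphi\in\UF$. The series $\varphi$ is
{\it group-like} if it has constant term $1$ and
$\Delta(\varphi)=\varphi\hot\varphi$, where $\Delta$ is the coproduct making $X_0$
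and $X_1$ primitive. Equivalently, $\log\varphi$ is a Lie series.

The Lie algebra $\mathfrak a_4$ has generators $t_{ij}=t_{ji}$
($1\leqslant i\neq j\leqslant4$) of degree $1$, subject to
\begin{equation}\label{braid}
[t_{ij},t_{il}+t_{jl}]=0,\qquad[t_{ij},t_{lm}]=0
\qquad(i,j,l,m\text{ distinct}).
\end{equation}
The {\it pentagon equation} is the following equality in its enveloping algebra:
\begin{equation}\label{pentagon}
\begin{split}
&\varphi(t_{12},t_{23}+t_{24})\,\varphi(t_{13}+t_{23},t_{34})\\
&\qquad=\varphi(t_{23},t_{34})\,\varphi(t_{12}+t_{13},t_{24}+t_{34})\,
\varphi(t_{12},t_{23}).
\end{split}
\end{equation}
Let $\varphi$ be a group-like solution. In degree $1$ the equation reads
$c_{X_0}(\varphi)t_{12}+c_{X_1}(\varphi)t_{34}=0$, so the Lie series
$\log\varphi$ has no linear term. Therefore
\begin{equation}\label{commuting}
\begin{aligned}
\varphi(u,v)&=1&&\text{if }[u,v]=0,\\
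\varphi(u+z,v)&=\varphi(u,v)&&\text{if }[z,u]=[z,v]=0.
\end{aligned}
\end{equation}

Put $\UY=k\langle\langle Y_1,Y_2,\dots\rangle\rangle$ with $\deg Y_n=n$ and
$Y_0=1$. The algebra homomorphism $\Delta_*:\UY\to\UY\hot\UY$ with
$\Delta_*(Y_n)=\sum_{i=0}^nY_i\otimes Y_{n-i}$ is coassociative. The linear map
$\pi_Y:\UF\to\UY$ kills the words whose last letter is $X_0$, and
$$
\pi_Y(X_0^{n_m-1}X_1\cdots X_0^{n_1-1}X_1)=(-1)^mY_{n_m}\cdots Y_{n_1}
\qquad(m\geqslant0).
$$
Define
\begin{equation}\label{Gamma}
\Gamma_\varphi(s)
=\exp\Bigl(-\sum_{n\geqslant1}c_{X_0^{n-1}X_1}(\varphi)\frac{s^n}{n}\Bigr),
\qquad
\varphi_*=\Gamma_\varphi(-Y_1)^{-1}\cdot\pi_Y(\varphi).
\end{equation}
The factor $\Gamma_\varphi(-Y_1)^{-1}$ is the correction term
$\varphi_{\mathrm{corr}}$ of \cite{F11}. The {\it generalized double shuffle
relation} for a group-like series $\varphi$ is
\begin{equation}\label{double shuffle}
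\Delta_*(\varphi_*)=\varphi_*\hot\varphi_*.
\end{equation}

Finally, write $\varphi=1+\varphi_{X_0}X_0+\varphi_{X_1}X_1$. The
{\it meta-abelian quotient} $B_\varphi(x_0,x_1)$ is the image of
$1+\varphi_{X_1}X_1$ in the commutative ring $k[[x_0,x_1]]$ under
$X_i\mapsto x_i$.

\section{Matrix constructions}\label{matrices}

In this section we construct the representation of $\mathfrak a_4$ in which the
pentagon equation will be evaluated.

Make $\UY$ a left $\UF$-module by
$$
X_0\cdot1=0,\qquad X_0\cdot Y_nw=Y_{n+1}w,\qquad X_1\cdot w=-Y_1w
\qquad(n\geqslant1,\ w\in\UY).
$$
Then $f\cdot1=\pi_Y(f)$ for all $f\in\UF$. Put $N=\UY\hot\UY$ and
$\one=1\otimes1$. Let $a_i$ and $b_i$ ($i=0,1$) be the operators on $N$ given by
the action of $X_i$ on the first and on the second factor. Each $a_i$ commutes with
each $b_j$, and $a_0\one=b_0\one=0$. The operators $a_1$ and $b_1$ are the left
multiplications by $-Y_1\otimes1$ and $-1\otimes Y_1$.

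Put $\delta=b_0-a_0-a_1$; it commutes with $b_0$. The following matrices act on the
space $N^3$ of columns, which we write as triples:
\begin{gather*}
T_{12}=\begin{pmatrix}a_0&0&\delta\\0&a_0&\delta\\0&0&b_0\end{pmatrix},\qquad
T_{24}=\begin{pmatrix}0&b_1&0\\0&a_1+b_1&0\\0&b_1&0\end{pmatrix},\\
T_{13}=\begin{pmatrix}\delta&0&-\delta\\0&0&0\\0&0&0\end{pmatrix},\qquad
T_{23}=\begin{pmatrix}a_1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
T_{34}=\begin{pmatrix}b_1&-b_1&0\\0&0&0\\0&0&0\end{pmatrix}.
\end{gather*}
Denote the lower right blocks of $T_{12}$ and $T_{24}$ by
$$
E_0=\begin{pmatrix}a_0&\delta\\0&b_0\end{pmatrix},\qquad
E_1=\begin{pmatrix}a_1+b_1&0\\b_1&0\end{pmatrix}.
$$
The following two sums are block diagonal:
\begin{equation}\label{PQ}
\begin{aligned}
P&:=T_{12}+T_{13}+T_{23}=\operatorname{diag}(b_0,E_0),\\
Q&:=T_{23}+T_{24}+T_{34}=\operatorname{diag}(a_1+b_1,E_1).
\end{aligned}
\end{equation}

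\begin{prop}\label{representation}
Put $T_{14}=-(T_{12}+T_{13}+T_{23}+T_{24}+T_{34})$. Then $t_{ij}\mapsto T_{ij}$
defines an action of the completed enveloping algebra of $\mathfrak a_4$ on $N^3$.
\end{prop}

\begin{proof}
Each of $T_{13}$, $T_{23}$, $T_{34}$ has a single non-zero row, and multiplying
out gives
\begin{align*}
T_{12}T_{34}&=T_{34}T_{12}=a_0T_{34},& T_{24}T_{13}&=T_{13}T_{24}=0,\\
PT_{13}&=T_{13}P=b_0T_{13},& QT_{23}&=T_{23}Q=(a_1+b_1)T_{23},\\
PT_{23}&=T_{23}P=b_0T_{23},& QT_{34}&=T_{34}Q=(a_1+b_1)T_{34}.
\end{align*}
Hence also $[P,T_{12}]=[Q,T_{24}]=0$. This proves all the relations \eqref{braid}
in which $t_{14}$ does not occur.

It follows that $T_{23}$ commutes with $T_{14}=T_{23}-P-Q$, and that
\begin{align*}
[T_{12},T_{14}+T_{24}]&=-[T_{12},P+T_{34}]=0,&
[T_{24},T_{14}+T_{12}]&=-[T_{24},Q+T_{13}]=0,\\
[T_{13},T_{14}+T_{34}]&=-[T_{13},P+T_{24}]=0,&
[T_{34},T_{14}+T_{13}]&=-[T_{34},Q+T_{12}]=0.
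\end{align*}
Adding the two equations in each line gives the last two relations,
$[T_{14},T_{12}+T_{24}]=0$ and $[T_{14},T_{13}+T_{34}]=0$. Every $T_{ij}$ raises
the degree by one, so the action extends to the completion.
\end{proof}

\begin{rem}
The origin of the matrices, which plays no role in the proofs, is the following.
Let $u_n$ be the coefficient of $z^n$ in the generating series
$1+\sum Li_{k_1,\dots,k_r}(z)Y_{k_r}\cdots Y_{k_1}$ of multiple polylogarithms.
The $T_{ij}$ were read off as the residues of the differential system satisfied by
the three series
$$
\sum_{m,n}x^{\max(m,n)}y^n\,u_m\otimes u_n,\quad
\sum_{m,n}(xy)^{\max(m,n)}u_m\otimes u_n,\quad
\sum_{m<n}(xy)^n\,u_m\otimes u_n.
$$
Here $(x,y)$ are the coordinates on $\mathcal M_{0,5}$ used in \cite{F11}.
\end{rem}

\section{Proof of theorem \ref{main}}\label{proof of main}

Let $\varphi$ be a group-like solution of \eqref{pentagon}, and put
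$\psi=\pi_Y(\varphi)$. By proposition \ref{representation}, the equation
\eqref{pentagon} holds with $T_{ij}$ in place of $t_{ij}$. We apply both sides to
$$
v=(\one,\one,0)
$$
and compare the first entries. The coproduct enters through lemma \ref{harmonic}
below, which says that the first entry of $\varphi(E_0,E_1)(\one,0)$ is
$\Delta_*(\psi)$.

\medskip
{\it The left-hand side.}
We have $T_{34}v=0$ and $(T_{13}+T_{23})v=((b_0-a_0)\one,0,0)=0$. So
$\varphi(T_{13}+T_{23},T_{34})$ fixes $v$. The matrices $T_{12}$ and
$T_{23}+T_{24}$ preserve the space of triples $(q,q,r)$, and they act there on
$(q,r)$ as $E_0$ and $E_1$. Hence the first entry on the left is
\begin{equation}\label{left}
\Delta_*(\psi).
\end{equation}

\medskip
{\it The right-hand side.}
Since $T_{12}(p,q,0)=(a_0p,a_0q,0)$ and $T_{23}(p,q,0)=(a_1p,0,0)$, the rightmost
factor gives
$$
\varphi(T_{12},T_{23})\,v
=\bigl(\varphi(a_0,a_1)\one,\ \varphi(a_0,0)\one,\ 0\bigr)
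=(\psi\hot1,\ \one,\ 0).
$$

By \eqref{PQ}, the arguments of the middle factor are
$$
T_{12}+T_{13}=\operatorname{diag}(b_0-a_1,E_0),\qquad
T_{24}+T_{34}=\operatorname{diag}(b_1,E_1).
$$
By \eqref{commuting} we have $\varphi(b_0-a_1,b_1)=\varphi(b_0,b_1)$. So this
factor sends $(\psi\hot1,\one,0)$ to a triple of the form
$$
(\psi\hot\psi,\ \Delta_*(\psi),\ r).
$$

For the leftmost factor, let $W$ be a non-empty word. The first row of
$W(T_{23},T_{34})$ is $W(a_1,b_1)\cdot(1,0,0)$ if $W$ ends in $X_0$, and
$W(a_1,b_1)\cdot(1,-1,0)$ if $W$ ends in $X_1$. The operators $a_1$ and $b_1$
commute, so by \eqref{commuting} the first row of $\varphi(T_{23},T_{34})$ is
$$
\bigl(\varphi(a_1,b_1),\ -\varphi_{X_1}(a_1,b_1)b_1,\ 0\bigr)
=\bigl(1,\ 1-B_\varphi(a_1,b_1),\ 0\bigr).
$$
Hence the first entry on the right is
\begin{equation}\label{right}
\psi\hot\psi+\bigl(1-B_\varphi(a_1,b_1)\bigr)\Delta_*(\psi).
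\end{equation}

\medskip
Put $x=-Y_1\otimes1$ and $y=-1\otimes Y_1$. The equality of \eqref{left} and
\eqref{right} says that $B_\varphi(x,y)\Delta_*(\psi)=\psi\hot\psi$, which is
\eqref{beta}. By lemma \ref{cocycle} below, \eqref{factorization} holds. Since
$\Delta_*(-Y_1)=x+y$, we conclude that
$$
\Delta_*(\varphi_*)=\Gamma_\varphi(x+y)^{-1}\Delta_*(\psi)
=\Gamma_\varphi(x)^{-1}\Gamma_\varphi(y)^{-1}B_\varphi(x,y)\Delta_*(\psi)
=\varphi_*\hot\varphi_*.
$$
Theorem \ref{main} is proved. \qed

\section{Auxiliary lemmas}\label{auxiliary}

Here are the two lemmas quoted in \S\ref{proof of main}. Neither involves the
pentagon equation.

\begin{lem}\label{harmonic}
For every $f\in\UF$, the first entry of $f(E_0,E_1)(\one,0)$ is
$\Delta_*(\pi_Y(f))$.
\end{lem}

\begin{proof}
We claim that for $n\geqslant1$ and $q,r\in N$,
\begin{equation}\label{Yn}
-E_0^{n-1}E_1(q,r)=\bigl(\Delta_*(Y_n)\,q,\ (1\otimes Y_n)\,q\bigr).
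\end{equation}
For $n=1$ this is the definition of $E_1$. To pass from $n$ to $n+1$, let
$(q',r')$ be the right-hand side of \eqref{Yn}. We have
$$
E_0(q',r')=\bigl(a_0(q'-r')-a_1r'+b_0r',\ b_0r'\bigr),
$$
where
$$
a_0(q'-r')=\sum_{i=1}^n(Y_{i+1}\otimes Y_{n-i})q,\quad
-a_1r'=(Y_1\otimes Y_n)q,\quad
b_0r'=(1\otimes Y_{n+1})q.
$$
These three terms add up to $\Delta_*(Y_{n+1})q$, which proves the claim.

Since $\Delta_*$ is multiplicative, repeated use of \eqref{Yn} gives the lemma
when $f$ is a product, possibly empty, of factors $-X_0^{n-1}X_1$. When $f$ is a
word ending in $X_0$, both sides vanish, because $E_0(\one,0)=0$. The general case
follows by linearity and continuity.
\end{proof}

\begin{lem}\label{cocycle}
If $\varphi\in\UF$ has constant term $1$ and satisfies \eqref{beta}, then it
satisfies \eqref{factorization}.
\end{lem}

\begin{proof}
Write $B=B_\varphi$ and $\psi=\pi_Y(\varphi)$. Let $x,y,z$ be the three copies of
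$-Y_1$ in $\UY\hot\UY\hot\UY$. They generate a commutative power series ring
$k[[x,y,z]]$. Put
$$
\Psi=(\Delta_*\otimes\mathrm{id})\Delta_*(\psi)
=(\mathrm{id}\otimes\Delta_*)\Delta_*(\psi).
$$
Applying $\Delta_*\otimes\mathrm{id}$ to \eqref{beta} gives
$B(x+y,z)\Psi=\Delta_*(\psi)\hot\psi$. Using \eqref{beta} once more, we get
$B(x,y)B(x+y,z)\Psi=\psi\hot\psi\hot\psi$. In the same way,
$\mathrm{id}\otimes\Delta_*$ gives $B(y,z)B(x,y+z)\Psi=\psi\hot\psi\hot\psi$. The
element $\Psi$ has constant term $1$, so it is invertible, and
\begin{equation}\label{2-cocycle}
B(x,y)B(x+y,z)=B(y,z)B(x,y+z).
\end{equation}

Put $H=-\log\Gamma_\varphi$. By the definitions of $B_\varphi$ and
$\Gamma_\varphi$,
$$
B(x,z)\equiv1+\sum_{n\geqslant1}c_{X_0^{n-1}X_1}(\varphi)\,x^{n-1}z
=1+H'(x)z\pmod{z^2}.
$$
So the logarithmic derivative of \eqref{2-cocycle} with respect to $z$, taken at
$z=0$, is
$$
H'(x+y)=H'(y)+\frac{\partial}{\partial y}\log B(x,y).
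$$
Since $B(x,0)=1$ and $H(0)=0$, integration in $y$ gives
$\log B(x,y)=H(x+y)-H(x)-H(y)$. This is \eqref{factorization}.
\end{proof}

\section{Proof of theorem \ref{gamma theorem}}\label{proof of gamma}

Consider series $g=1+\sum_{n\geqslant1}g_nt^n$ in which $g_n\in k[x_0,x_1]$ is
homogeneous of degree $n$. Let $\chi_g:\UY\to k[[x_0,x_1]]$ be the algebra
homomorphism $Y_n\mapsto g_n$. By the formula for $\Delta_*(Y_n)$, the map
$\chi_{gh}$ is the composite of $\Delta_*$, $\chi_g\otimes\chi_h$ and
multiplication. So \eqref{double shuffle} implies
$$
\chi_{gh}(\varphi_*)=\chi_g(\varphi_*)\,\chi_h(\varphi_*).
$$
Take
$$
g=1-x_0t,\qquad h=1-\sum_{n\geqslant1}x_0^{n-1}x_1t^n,\qquad
\text{so that}\quad gh=1-(x_0+x_1)t.
$$
By definition, $\chi_h(\varphi_*)=\Gamma_\varphi(x_1)^{-1}B_\varphi(x_0,x_1)$. For
any linear form $s$ we have
$\chi_{1-st}(\varphi_*)=\Gamma_\varphi(s)^{-1}\varphi(0,s)=\Gamma_\varphi(s)^{-1}$,
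because $\log\varphi$ is a Lie series with no linear term. Therefore
$$
\Gamma_\varphi(x_0+x_1)^{-1}
=\Gamma_\varphi(x_0)^{-1}\Gamma_\varphi(x_1)^{-1}B_\varphi(x_0,x_1),
$$
which is \eqref{factorization}.

The series $\Gamma_\varphi$ lies in $1+s^2k[[s]]$ since $c_{X_1}(\varphi)=0$. If
$\Gamma\in1+s^2k[[s]]$ also satisfies \eqref{factorization}, then
$\log(\Gamma/\Gamma_\varphi)$ is additive, hence a multiple of $s$, hence zero.
\qed

\begin{thebibliography}{IKZ}

\bibitem[DT]{DT} P.~Deligne and T.~Terasoma,
{\it Harmonic shuffle relation for associators}, preprint, 2005.

\bibitem[Dr]{Dr} V.~G.~Drinfel'd,
{\it On quasitriangular quasi-Hopf algebras and a group closely connected with
$\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$},
Leningrad Math. J. {\bf 2} (1991), 829--860.

\bibitem[EF1]{EF1} B.~Enriquez and H.~Furusho,
{\it The Betti side of the double shuffle theory. I. The harmonic coproducts},
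arXiv:1803.10151.

\bibitem[EF2]{EF2} B.~Enriquez and H.~Furusho,
{\it The Betti side of the double shuffle theory. II. Double shuffle relations for
associators}, arXiv:1807.07786.

\bibitem[F10]{F10} H.~Furusho,
{\it Pentagon and hexagon equations}, Ann. of Math. {\bf 171} (2010), 545--556.

\bibitem[F11]{F11} H.~Furusho,
{\it Double shuffle relation for associators},
Ann. of Math. {\bf 174} (2011), 341--360; arXiv:0808.0319.

\bibitem[F22]{F22} H.~Furusho,
{\it The pentagon equation and the confluence relations}, arXiv:1809.00789.

\bibitem[HS]{HS} M.~Hirose and N.~Sato,
{\it Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class of
relations among multiple zeta values}, arXiv:1801.03807.

\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier,
{\it Derivation and double shuffle relations for multiple zeta values},
Compos. Math. {\bf 142} (2006), 307--338.

\bibitem[L]{L} Z.~Li,
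{\it Gamma series associated to elements satisfying regularized double shuffle
relations}, J. Number Theory {\bf 130} (2010), 213--231.

\bibitem[M1]{M1} N.~Markarian,
{\it Multiplicative convolution and double shuffle relations}, arXiv:2604.26357.

\bibitem[M2]{M2} N.~Markarian,
{\it Double shuffle relations via the Hodge defect}, arXiv:2609.21356.

\bibitem[R]{R} G.~Racinet,
{\it Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 95} (2002), 185--231.

\bibitem[T]{T} T.~Terasoma,
{\it Geometry of multiple zeta values}, International Congress of Mathematicians,
Vol.~II, Eur. Math. Soc., 2006, 627--635.

\end{thebibliography}

\end{document}
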